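\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prp}[1]{\Pr\!\left[{#1}\right]}
\newcommand{\Ep}[1]{\operatorname{E}\!\left[{#1}\right]}
\newcommand{\Oh}[1]{O\!\left(#1\right)}
\newcommand{\hb}{\bar{h}}

\title{Linear Hashing is Even Better in Large Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest chain that arises when $n$ keys are hashed into $m$ cells
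by $h(x) = ((ax+b) \bmod p) \bmod m$ with random $a,b$. For $m = n^{2-\gamma}$,
Knudsen's argument bounds its expected length by $n^{\gamma/3+o(1)}$, roughly the
cube root of $n^2/m$. We prove the bound $O(n^{C\gamma^{3/2}})$, with $C$ an
absolute constant, for every set of keys and every prime $p \ge n^{11}$. Thus the
cube root can be replaced by an arbitrarily small power once $\gamma$ is a small
enough constant. The same bound holds for multiply-shift with long enough words.
It fails for composite moduli: for every $m \ge n$ there is a modulus with only
large prime factors for which the cube root is attained up to logarithmic factors.
\end{abstract}

\section{Introduction}

This paper concerns the hash function $h : [p] \to [m]$ of Carter and Wegman
\cite{CW}, given by $h(x) = ((ax+b) \bmod p) \bmod m$. The modulus $p \ge m$ is
prime, and $a,b$ are independent and uniform in $[p] = \set{0,\ldots,p-1}$. If a
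set $X$ of $n \le m$ keys is stored by chaining, the longest chain has length
\begin{align*}
	M(h,X) = \max_{y \in [m]} \abs{X \cap h^{-1}(y)} \, .
\end{align*}
Knudsen \cite{Knudsen} proved that $\Ep{M(h,X)} = \Oh{\sqrt[3]{n \log n}}$ for all
$m \ge n$. If one keeps track of $m$, his proof gives
\begin{align}
	\label{eq:knudsen}
	\Ep{M(h,X)} = \Oh{1 + \sqrt[3]{(n^2/m)\log n}} \, .
\end{align}
For $m = n^{2-\gamma}$ the exponent of $n$ in \eqref{eq:knudsen} is $\gamma/3$.
We show that for large primes the true exponent vanishes faster than any linear
function of $\gamma$. \Cref{thm:prime} states that
\begin{align*}
	\Ep{M(h,X)} = \Oh{n^{C\gamma^{3/2}}}
	\qquad \text{whenever } m \ge n^{2-\gamma} \text{ and } p \ge n^{11} \, ,
\end{align*}
where $C$ is an absolute constant. So for every $\eps > 0$ and every small enough
constant $\gamma$, the longest chain in a table of size $m = n^{2-\gamma}$ has
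expected length $\Oh{(n^2/m)^\eps}$. \Cref{thm:shift} transfers the bound to the
multiply-shift function of Dietzfelbinger et al.\ \cite{DHKP}.

In \Cref{thm:composite} we replace $p$ by a product of large primes, to which
Knudsen's argument still applies, and show that \eqref{eq:knudsen} is then tight
up to a factor $O(\log^{2/3} n)$. This holds for all table sizes. For $m = n$ it
gives chains of length $\Omega(\sqrt[3]{n/\log n})$.

We have not optimised $C$, and \Cref{thm:prime} improves on \eqref{eq:knudsen}
only for $\gamma < 1/(9C^2)$. In particular it gives nothing new for $m = n$. The
bound one would like is $n^{o(1)}$, and we do not obtain it for any fixed
$\gamma > 0$.

\subsection{Related work}

For $m = n$, Konyagin, Ruzsa and Schlag \cite{KRS} proved a bound of
$n^{1/3+o(1)}$ for a real-valued version of the problem. Bakshi et al.\
\cite{BCKKW} related the two versions and proved the lower bound
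$\exp(\Omega(\log n/\log\log n))$, which they report was found independently by
Zamir. They also showed that a uniform upper bound of $n^{o(1)}$ for $m=n$ would
imply the Kakeya conjecture for upper Minkowski dimension. For random linear maps
over the field with two elements, the optimal bound $O(\log n/\log\log n)$ is due
to Jaber, Kumar and Zuckerman \cite{JKZ}.

Westover \cite{Westover} extended Knudsen's bound to composite moduli of
polynomial size, and asked whether prime and composite moduli give the same load
up to a factor $n^{o(1)}$. \Cref{thm:prime,thm:composite} separate the two by a
power of $n$. They do not settle his question as posed, since the separation uses
large tables and a modulus of superpolynomial size.

Our upper bound uses the sums-differences method of Bourgain \cite{Bourgain} and
Katz and Tao \cite{KT}. Closest to our work is a paper of Tao \cite{Tao},
sharpened by Li \cite{Li}. For a fixed finite set of slopes, they bound the
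sum-difference exponent in terms of the complexity of expressing one further
slope rationally in the given ones. In our setting the slopes are the positions
of the keys of a chain inside an arithmetic progression. They form an arbitrary
sparse set, and the main task is to find an expression of low complexity in every
such set. The first half of the proof of \Cref{lem:directions} follows Bourgain
and Tao. The count in \Cref{lem:relations} adapts Karatsuba's argument for sums of
reciprocals, which Bourgain and Garaev \cite{BG} extended to algebraic shifts.
\Cref{thm:composite} uses sets of fractions that are invariant under dilation, an
idea found in the work of Alon and Peres \cite{AP}.

\section{Preliminaries}

We write $\Z_r$ for the integers modulo $r$ and $\Z_r^*$ for its units. For
$x \in \Z_p$, $\iota(x)$ is the representative of $x$ in $[p]$. An
\emph{interval} is a set of cyclically consecutive residues. A rational number
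whose denominator is not divisible by $p$ is also regarded as an element of
$\Z_p$. For sets $U,V$ we put $U \pm V = \set{u \pm v \mid u \in U, v \in V}$ and
$\mu U = \set{\mu u \mid u \in U}$. The number of divisors of $t$ is $\tau(t)$,
and we use the bound $\tau(t) = t^{o(1)}$. Terms $o(1)$ and the meaning of
``sufficiently large'' may depend on the parameters that are called fixed. In
exponents, the constants implied by $O(\cdot)$ are absolute.

The \emph{Ruzsa distance} between non-empty sets $U,V \subseteq \Z_p$ is
\begin{align*}
	\dist(U,V) = \log \frac{\abs{U-V}}{\sqrt{\abs{U}\abs{V}}} \, .
\end{align*}
It is unchanged if one set is translated, or if both are multiplied by the same
unit. We need four standard facts.
\begin{itemize}
	\item[(F1)] The Ruzsa distance is symmetric, satisfies the triangle
	inequality, and satisfies $\dist(U,-V) \le 3\dist(U,V)$
	\cite[Section 2.3]{TV}.
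	\item[(F2)] (Pl\"unnecke--Ruzsa \cite{Ruzsa}.) If
	$\abs{U+V_i} \le \alpha_i\abs{U}$ for $i = 1,\ldots,s$, then
	$\abs{V_1+\cdots+V_s} \le \alpha_1\cdots\alpha_s\abs{U}$.
	\item[(F3)] (Balog--Szemer\'edi--Gowers \cite[Theorem 2.29]{TV}, combined with
	(F1).) Let $\abs{U},\abs{V} \le n$ and $R \ge 2$. If $G \subseteq U \times V$
	has at least $n^2/R$ elements and $u+v$ takes at most $n$ values on $G$, then
	some $U' \subseteq U$ has $\abs{U'} \ge nR^{-O(1)}$ and
	$\abs{U'-U'} \le nR^{O(1)}$.
	\item[(F4)] (Shearer \cite{CGFS}.) Let $\mathcal G$ be a finite set of vectors,
	and let $\mathcal G_1,\ldots,\mathcal G_s$ be its projections to $s$ sets of
	coordinates that together cover every coordinate at least twice. Then
	$\abs{\mathcal G}^2 \le \prod_i \abs{\mathcal G_i}$.
\end{itemize}

\section{Main Result}

The proof of \Cref{thm:prime} rests on two lemmas. \Cref{lem:directions} says
that $X$ cannot meet short arithmetic progressions in many points for nearly
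$n^2$ different common differences. \Cref{lem:spread} is used to show that long
chains would produce exactly such progressions. We start with two auxiliary
results for \Cref{lem:directions}.

Given $k$, let $\eps_l = 1$ for $1 \le l \le k$ and $\eps_l = -1$ for
$k < l \le 2k$. Call a tuple $t = (t_1,\ldots,t_{2k})$ \emph{balanced} if
$\sum_l \eps_l t_l = 0$. For any tuple $t$ define
\begin{align*}
	Q_t(z) = \sum_{l=1}^{2k} \eps_l \prod_{i \neq l} (z-t_i) \, .
\end{align*}

\begin{lemma}
	\label{lem:relations}
	Fix $k \ge 2$, let $H$ be sufficiently large, and let
	$J \subseteq \set{1,\ldots,H}$ satisfy $\abs{J} \ge H^{2/k}$. Then there are
	balanced tuples $s,t \in J^{2k}$ such that $Q_s \neq 0$ and the polynomials
	$Q_s,Q_t$ have no common complex root.
\end{lemma}
\begin{proof}
A sum of $k$ elements of $J$ takes at most $kH$ values. By the Cauchy--Schwarz
inequality, for any $J' \subseteq J$ with $\abs{J'} \ge \abs{J}/2$ the number of
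balanced tuples with entries in $J'$ is at least
\begin{align}
	\label{eq:balanced}
	\frac{\abs{J'}^{2k}}{kH} \ge \abs{J'}^k \cdot \frac{H}{2^k k} \, .
\end{align}
We have $Q_s = f'g - fg'$ with $f = \prod_{l \le k}(z-s_l)$ and
$g = \prod_{l > k}(z-s_l)$. So $Q_s = 0$ only if $f = g$, which holds for at most
$k!\abs{J}^k$ tuples. By \eqref{eq:balanced} we can fix a balanced $s$ with
$Q_s \neq 0$. This polynomial has fewer than $2k$ roots. Let $J'$ be the set of
elements of $J$ that are not roots. By \eqref{eq:balanced} it suffices to show,
for each root $z_0$ of $Q_s$, that $Q_t(z_0) = 0$ holds for at most
$\abs{J'}^k H^{o(1)}$ tuples $t \in (J')^{2k}$.

The coefficients of $Q_s$ are integers of absolute value at most $H^{O(k)}$. Let
$b_0$ be the leading one. For $j \in J'$ the number $\alpha_j = b_0(j-z_0)$ is a
non-zero algebraic integer whose conjugates have absolute value at most
$H^{O(k)}$. Let $N_j$ be the absolute value of its norm from $\Q(z_0)$ to $\Q$.
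Then $N_j$ is a positive integer and $N_j \le H^{O(k^2)}$. The norm is a
non-constant polynomial in $j$ of degree less than $2k$, so $N_j$ takes each value
at most $4k$ times.

Suppose that $Q_t(z_0) = 0$, that is,
$\sum_l \eps_l \prod_{i \neq l} \alpha_{t_i} = 0$. Every term other than the $l$th
is a multiple of $\alpha_{t_l}$, and hence so is the $l$th. Taking norms, we see
that $N_{t_l}$ divides $\prod_{i \neq l} N_{t_i}$. We can therefore choose
positive integers $g_{li}$, for $l \neq i$, with
\begin{align*}
	N_{t_l} = \prod_{i \neq l} g_{li}
	\qquad\text{and}\qquad
	g_{li} \mid N_{t_i} \, .
\end{align*}
Let $\mathcal G$ be the set of arrays $(g_{li})$ obtained from all such $t$. Each
array comes from at most $(4k)^{2k}$ tuples. Let $\mathcal G_l$ be the projection
of $\mathcal G$ to the entries that have $l$ as one of their two indices. These
entries all divide $N_{t_l}$, so the divisor bound gives
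$\abs{\mathcal G_l} \le \abs{J'}H^{o(1)}$. Each entry occurs in two of the $2k$
projections, and (F4) gives $\abs{\mathcal G} \le \abs{J'}^k H^{o(1)}$.
\end{proof}

For a non-empty set $A \subseteq \Z_p$, define the \emph{cost} of $\mu \in \Z_p$
as $c(\mu) = \log(\abs{A+\mu A}/\abs{A})$. Thus $c(0) = 0$, and
$c(\mu) = \dist(A,-\mu A)$ for $\mu \neq 0$.

\begin{lemma}
	\label{lem:system}
	Let $W$ be an invertible $s \times s$ matrix over $\Z_p$ and let $Wv = w$. Then
	$c(v_1) \le \sum_{i,l} c(W_{il}) + \sum_i c(w_i)$.
\end{lemma}
\begin{proof}
Let $S = A^s + \set{xv \mid x \in A} \subseteq \Z_p^s$. Every element of $A+v_1A$
is the first coordinate of at least $\abs{A}^{s-1}$ vectors in $S$. Hence
$\abs{S} \ge \abs{A}^s\exp(c(v_1))$. On the other hand, the $i$th coordinate of a
vector in $WS$ lies in $W_{i1}A + \cdots + W_{is}A + w_iA$. By (F2) this set has
at most $\abs{A}\exp(\sum_l c(W_{il}) + c(w_i))$ elements. Multiply over $i$ and
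use $\abs{WS} = \abs{S}$.
\end{proof}

\begin{lemma}
	\label{lem:directions}
	There is an absolute constant $C_0$ with the following property. Fix $k \ge 2$
	and let $H$ be a sufficiently large integer. Let $p$ be a prime and let
	$X \subseteq \Z_p$ have size $n \ge H^{C_0k^2}$. Then there are fewer than
	$n^2/H$ elements $d \in \Z_p^*$ for which some $x \in X$ satisfies
	\begin{align*}
		\abs{\set{j \in \set{1,\ldots,H} \mid x+jd \in X}} \ge 2H^{2/k} \, .
	\end{align*}
\end{lemma}
\begin{proof}
Suppose not. For each such $d$ fix a point $x_d$, and let $J_d$ be the
corresponding set of $j$. In this proof $f \lesssim g$ means $f \le H^{O(1)}g$.
We construct a set $A$ and a number $\omega$ whose cost is large, and then use
\Cref{lem:relations,lem:system} to show that its cost is small.

\emph{The set $A$.} By the pigeonhole principle there are distinct $u,v$ and a set
$D_0$ of at least $n^2/H^3$ differences $d$ with $u,v \in J_d$. For $d \in D_0$
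put $y_d = x_d+ud$. The pairs $(x_d,y_d)$ are distinct, and we view them as the
edges of a bipartite graph on two copies of $X$. For
$j \in \set{1,\ldots,H} \setminus \set{u}$ put $\lambda_j = j/(u-j) \neq 0$. Then
\begin{align}
	\label{eq:slice}
	x_d + \lambda_j y_d = \frac{u}{u-j}\,(x_d+jd) \, ,
\end{align}
so the left side takes at most $n$ values on the edges with $j \in J_d$.

Discard the left vertices of degree less than $\abs{D_0}/(2n)$. At least half of
the edges remain. Applying (F3) to the remaining pairs $(x_d,\lambda_vy_d)$ gives
a set $A$ of remaining left vertices with $\abs{A} \gtrsim n$ and
$\abs{A-A} \lesssim n$. There are $\gtrsim n^2$ edges with left endpoint in $A$.
Repeat the argument on these edges with the two sides exchanged. This gives
$B \subseteq X$ with $\abs{B} \gtrsim n$ and $\abs{B-B} \lesssim n$ such that
\begin{align*}
	D_1 = \set{d \in D_0 \mid x_d \in A,\ y_d \in B}
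\end{align*}
has $\gtrsim n^2$ elements.

\emph{Many numbers of small cost.} Call $j$ \emph{popular} if $j \in J_d$ for at
least $\abs{D_1}/H$ elements $d \in D_1$. There are fewer than $\abs{D_1}$ pairs
$(d,j)$ with $d \in D_1$ and $j \in J_d$ unpopular, so some $J_d$ has only popular
elements. Hence the set $J$ of popular $j \neq u$ has at least $H^{2/k}$ elements.
It contains $v$.

Let $j \in J$. By \eqref{eq:slice} there is a value $y$ with
$x_d+\lambda_jy_d = y$ for $\gtrsim n$ elements $d \in D_1$. These edges have
distinct left endpoints, so $A' = A \cap (y-\lambda_jB)$ has $\gtrsim n$ elements.
Since $\abs{A-A'} \le \abs{A-A}$ and $\abs{A'+\lambda_jB} \le \abs{B-B}$, we get
\begin{align}
	\label{eq:close}
	\dist(A,-\lambda_jB) \le \dist(A,A') + \dist(A',-\lambda_jB) = O(\log H) \, .
\end{align}
Here and in the rest of the proof the implied constants are absolute. Put
$\kappa = 1/\lambda_v$, $\mu_j = \kappa\lambda_j$ and $\omega = -\kappa$. We have
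$\dist(\mu_jA,-\lambda_jB) = \dist(A,-\lambda_vB)$, so \eqref{eq:close} and (F1)
give
\begin{align}
	\label{eq:cheap}
	c(\pm\mu_j) = O(\log H) \qquad \text{for all } j \in J \, .
\end{align}
Since $\mu_v = 1$, this includes $c(\pm 1) = O(\log H)$. On the other hand, the
differences $x_d-y_d = -ud$ are distinct, so $\abs{A-B} \gtrsim n^2$. Using
$\dist(\omega A,B) = \dist(A,-\lambda_vB)$ and (F1) we obtain
\begin{align}
	\label{eq:expensive}
	\log n - O(\log H) \le \dist(A,B) \le 3c(\omega) + O(\log H) \, .
\end{align}

\emph{Two equations for $\omega$.} In this paragraph we work over the complex
numbers. The map $\mu(z) = \kappa z/(u-z)$ sends $j$ to $\mu_j$, and it is a
bijection from $\mathbb C \setminus \set{u}$ to $\mathbb C \setminus \set{\omega}$.
It satisfies
\begin{align*}
	\mu(z)-\mu_j = \frac{\kappa u\,(z-j)}{(u-z)(u-j)}
	\qquad\text{and}\qquad
	\frac{1}{\omega-\mu_j} = \frac{j-u}{\kappa u} \, .
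\end{align*}
For $t \in J^{2k}$ let $P_t(w) = \sum_l \eps_l \prod_{i \neq l}(w-\mu_{t_i})$. The
second identity shows that $P_t(\omega) = 0$ if $t$ is balanced. The first
identity, together with $u-t_l = (u-z)+(z-t_l)$ and $\sum_l \eps_l = 0$, gives
\begin{align*}
	P_t(\mu(z)) = \frac{(\kappa u)^{2k-1}}{\prod_i (u-t_i)} \cdot
	\frac{Q_t(z)}{(u-z)^{2k-2}} \, .
\end{align*}
Take $s,t$ from \Cref{lem:relations}. Then $P_s \neq 0$, and $\omega$ is the only
common root of $P_s$ and $P_t$. Their greatest common divisor in $\Q[w]$ is
therefore $(w-\omega)^e$ for some $1 \le e \le 2k$.

\emph{A sparse linear system for $\omega$.} For each $r \in \set{s,t}$ introduce
polynomials $F^r_l,T^r_l$ with unknown rational coefficients, where $F^r_l$ and
$T^r_l$ have degree at most $2k+l$ and $T^r_0 = 0$. For $l = 1,\ldots,2k$ impose
\begin{align*}
	F^r_l = (w-\mu_{r_l})F^r_{l-1} \, , \qquad
	T^r_l = (w-\mu_{r_l})T^r_{l-1} + \eps_l F^r_{l-1} \, .
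\end{align*}
These equations force $T^r_{2k} = F^r_0P_r$. Require also that
$T^s_{2k}+T^t_{2k}$ is monic of degree $e$ and that its coefficient of $w^{e-1}$
is $-e\xi$, where $\xi$ is one more unknown. Comparing coefficients gives a linear
system with $E = O(k^2)$ non-zero entries, counting the right-hand side. One entry
is $e$, and the others are of the form $\pm 1$ or $\pm\mu_j$ with $j \in J$.

By B\'ezout's identity the system has a solution. In every solution
$T^s_{2k}+T^t_{2k}$ is a monic multiple of $(w-\omega)^e$ of degree $e$, so
$\xi = \omega$. In particular the column of $\xi$ is not in the span of the other
columns. Restricting to a basis of the columns and then to a basis of the rows
therefore gives an invertible square system whose solution has $\xi = \omega$.

All entries have numerator and denominator at most $H^2$ in absolute value. The
determinant, multiplied by the denominators of all non-zero entries, is thus a
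non-zero integer of absolute value at most $(2H^2)^E$. This is less than
$n \le p$ if $C_0$ is large, so the system stays invertible modulo $p$. By (F2) we
have $c(e) \le (e+1)c(1)$. Now \Cref{lem:system} and \eqref{eq:cheap} give
$c(\omega) = O(k^2\log H)$. By \eqref{eq:expensive} we get
$\log n = O(k^2\log H)$, which is a contradiction if $C_0$ is large.
\end{proof}

Call a non-empty finite set $J$ of positive integers \emph{$\sigma$-spread} if,
for every integer $g \ge 1$, at most $2\abs{J}g^{-\sigma}$ of its elements are
divisible by $g$.

\begin{lemma}
	\label{lem:spread}
	Fix $\sigma,\beta > 0$ and let $n$ be sufficiently large. Let $p \ge n^{11}$ be
	a prime, let $H$ be an integer with $n^\beta \le H \le n^2$, and let
	$Y \subseteq \Z_p$ have at most $n$ elements. Then there are at most $n\sqrt H$
	elements $d \in \Z_p^*$ such that $dJ_d \subseteq Y$ for some $\sigma$-spread
	set $J_d \subseteq \set{1,\ldots,2H}$.
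\end{lemma}
\begin{proof}
Suppose there are more. Form a bipartite graph by joining each such $d$ to
$jd \in Y$, for every $j \in J_d$, by an edge with label $j$. The labels at any
one vertex are distinct. Repeatedly delete any $y \in Y$ that has fewer than
$\sqrt H/2$ edges, and any $d$ that has lost more than half of its edges.
Deletions of the first kind remove at most $n\sqrt H/2$ edges in total, and
deletions of the second kind remove no more than those of the first kind. So a
non-empty graph remains, and we work in this graph.

Let $r$ be the least integer with $H^r > n^3$. Then $H^r \le n^5$ and
$r \le 3/\beta+1$. Fix a vertex $y_0 \in Y$ of the graph, and note that
$y_0 \neq 0$. For $i = 1,\ldots,r$ we move as follows. From $y_{i-1}$ take any
edge, say with label $g_i$, to $d_i = y_{i-1}/g_i$. From $d_i$ go to
$y_i = j_id_i$, where $j_i$ is the smallest remaining label at $d_i$ with
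\begin{align}
	\label{eq:fresh}
	\gcd(j_i,g_1\cdots g_i) \le H^{1/(7r)} \, .
\end{align}
Such a label exists. Indeed, $g_1\cdots g_i$ has $n^{o(1)}$ divisors and $J_{d_i}$
is spread, so the fraction of $J_{d_i}$ that violates \eqref{eq:fresh} is at most
$n^{o(1)}H^{-\sigma/(7r)} < 1/2$.

This defines at least $(\sqrt H/2)^r$ walks. A walk ends at $\rho y_0$, where
$\rho = j_1\cdots j_r/(g_1\cdots g_r)$. The numerator and denominator of $\rho$
are at most $2^rn^5$, and $4^rn^{10} < p$. So different rationals $\rho$ give
different endpoints, and $\rho$ takes at most $n$ values.

Fix $\rho$, and let $\nu$ be its denominator in lowest terms. In a walk with this
value of $\rho$, the label $g_i$ divides $\nu j_1\cdots j_r$. Hence it divides
\begin{align*}
	\nu j_1\cdots j_{i-1} \prod_{l=i}^{r} \gcd(g_i,j_l) \, .
\end{align*}
By \eqref{eq:fresh}, $g_i$ is a divisor of $\nu j_1\cdots j_{i-1}$ times a
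positive integer that is at most $H^{1/7}$. Given the earlier steps, this leaves
at most $n^{o(1)}H^{1/7}$ choices for $g_i$, and $j_i$ is then determined.
Therefore $(\sqrt H/2)^r \le n^{1+o(1)}H^{r/7}$, that is,
$H^{5r/14} \le n^{1+o(1)}$. This contradicts $H^r > n^3$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
	\label{thm:prime}
	There is an absolute constant $C$ with the following property. Fix
	$\gamma \in (0,1]$. Let $p \ge n^{11}$ be a prime, let
	$n^{2-\gamma} \le m \le p$, and let $X \subseteq \Z_p$ have $n$ elements. Let
	$h(x) = \iota(ax+b) \bmod m$ with $a,b$ independent and uniform in $\Z_p$. Then
	\begin{align*}
		\Ep{M(h,X)} = \Oh{n^{C\gamma^{3/2}}} \, ,
	\end{align*}
	where the implied constant depends only on $\gamma$.
\end{theorem}
\begin{proof}
Let $Z = \ceil{p/n^{2-\gamma}}$. For $a \in \Z_p^*$ let $L(a)$ be the largest
number of elements of $aX$ in an interval of size $Z$. We prove that
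\begin{align}
	\label{eq:interval}
	\Ep{L(a)} = \Oh{n^{C\gamma^{3/2}}}
	\qquad\text{for $a$ uniform in } \Z_p^* \, .
\end{align}
This suffices. The case $a = 0$ contributes at most $n/p \le 1$ to $\Ep{M(h,X)}$.
If $a \neq 0$ and $m = p$, then $h$ is injective. If $a \neq 0$ and $m < p$, then
on any chain $ax+b$ lies in a progression with difference $m$ and at most $Z$
terms, so $M(h,X) \le L(m^{-1}a)$.

Since $L \le n$ and we may enlarge $C$, we can assume that $\gamma$ is below a
small absolute constant. We can also assume that $n$ is sufficiently large. Put
\begin{align*}
	k = \floor{(7C_0\gamma)^{-1/2}} , \qquad
	H_1 = \ceil{n^{6\gamma}} , \qquad
	\eta = \gamma^2 , \qquad
	K = \ceil{n^{3\eta}H_1^{2/k}} \, .
\end{align*}
Then $k \ge 2$, $H_1^{C_0k^2} \le n$ and $K = n^{O(\gamma^{3/2})}$. Let
$\delta = Z/(p-1) = (1+o(1))n^{\gamma-2}$. For distinct keys $x,x'$ we have
$\Prp{\iota(a(x'-x)) < Z} \le \delta$, so counting pairs gives
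$\Ep{L^2} = O(n^\gamma)$. By the Cauchy--Schwarz inequality,
\begin{align*}
	\Ep{L} \le K + \sqrt{\Ep{L^2}\Prp{L \ge K}} \, .
\end{align*}
So \eqref{eq:interval} follows if $\Prp{L \ge K} \le n^{-\gamma}$. Assume for a
contradiction that $\Prp{L \ge K} > n^{-\gamma}$.

\emph{Two likely events.} We claim that with probability $1-O(n^{2\gamma-1})$ the
following statements hold for all distinct keys $x,x',x''$, where
$z = \iota(a(x'-x))$ and $z' = \iota(a(x''-x))$.
\begin{itemize}
	\item[(i)] If $z,z' < Z$, then $z'/z$ in lowest terms has numerator and
	denominator at most $n^2$.
	\item[(ii)] If $z < Z$, then $z$ has at most $n^\eta$ divisors in
	$\set{1,\ldots,n^2}$.
\end{itemize}

For (i), fix the three keys. The point $(z,z')$ determines $a$, and it lies in the
lattice
\begin{align*}
	\Lambda = \set{(w_1,w_2) \in \Z^2 \mid w_1(x''-x) = w_2(x'-x) \text{ in } \Z_p}
\end{align*}
of determinant $p$. Let $v$ be a shortest non-zero vector of $\Lambda$ in the
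maximum norm, and let $\ell$ be its norm. For $w \in \Lambda \cap [1,Z)^2$ the
number $\det(v,w)$ is a multiple of $p$ of absolute value less than $2\ell Z$. If
$\ell \le p/(2Z)$, then every such $w$ is parallel to $v$, and (i) holds because
$p/(2Z) \le n^2$. If $\ell \ge Z$, there is no such $w$. In the remaining case the
determinant takes at most $1+4\ell Z/p \le 6\ell Z/p$ values, each for at most
$1+Z/\ell \le 2Z/\ell$ points $w$. Then $z,z' < Z$ has probability at most
$12\delta^2$. A union bound over the triples shows that (i) fails with probability
$O(n^{2\gamma-1})$.

For (ii), let $\tau_*(z)$ be the number of divisors of $z$ that are at most $n^2$,
and let $r = \ceil{2/\eta}$. Grouping $r$-tuples of divisors by their least common
multiple $l$ gives
\begin{align*}
	\sum_{1 \le z < Z} \tau_*(z)^r
	\le Z \sum_{l \le n^{2r}} \frac{\tau(l)^r}{l} = Zn^{o(1)} \, .
\end{align*}
So at most $Zn^{-2+o(1)}$ values of $z$ violate (ii). A union bound over the pairs
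shows that (ii) fails with probability at most $n^{\gamma-2+o(1)}$. This proves
the claim.

Call $a$ \emph{bad} if $L(a) \ge K$ and both (i) and (ii) hold. Then $a$ is bad
with probability at least $n^{-\gamma}/2$.

\emph{A bad multiplier gives a progression.} Let $a$ be bad. Take $K$ keys that
$a$ maps into an interval of size $Z$, and let $x$ be the one whose image comes
first. The other keys $x'$ have $K-1$ distinct offsets $\iota(a(x'-x))$ in
$\set{1,\ldots,Z-1}$. Fix one offset $z$. By (i), every offset equals $zt/j$ for
some coprime $t,j \in \set{1,\ldots,n^2}$, and then $j$ divides $z$. By (ii) there
are a divisor $j$ of $z$ and a set $T_0 \subseteq \set{1,\ldots,n^2}$ of size at
least $(K-1)n^{-\eta}$ such that all elements of $(z/j)T_0$ are offsets.

Let $\sigma = \eta/2$. Choose $g \in \set{1,\ldots,n^2}$ and a set
$T \subseteq T_0$ contained in one residue class modulo $g$ so as to maximise
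$\abs{T}g^\sigma$. Comparing with $g = 1$ shows that
$\abs{T} \ge \abs{T_0}n^{-\eta}$. Let
\begin{align*}
	J = \set{(t-\min T)/g \mid t \in T} \setminus \set{0} \, .
\end{align*}
The set $J$ is $\sigma$-spread. Indeed, if $gg' \le n^2$, then by maximality at
most $\abs{T}(g')^{-\sigma} \le 2\abs{J}(g')^{-\sigma}$ elements of $J$ are
divisible by $g'$, and if $gg' > n^2$, then none are. Let $x_0$ be the key with
offset $(z/j)\min T$, and define $d \in \Z_p^*$ by $ad = gz/j$. Then
\begin{align}
	\label{eq:line}
	x_0 + dJ \subseteq X \, , \qquad
	\abs{J} \ge 2H_1^{2/k} \, , \qquad
	\iota(ad) \cdot \max J < Z \, .
\end{align}

\emph{Counting the differences.} For each power of two $H \le n^2$, let $D_H$ be
the set of all $d$ that arise in this way from a bad $a$ with
$H \le \max J < 2H$. For a fixed $d$, the event $\iota(ad) < Z/H$ has probability
at most $\delta/H$. So \eqref{eq:line} gives
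$\sum_H \abs{D_H}\delta/H \ge n^{-\gamma}/2$, and for some $H$ we have
\begin{align}
	\label{eq:many}
	\abs{D_H} \ge Hn^{2-2\gamma-o(1)} \, .
\end{align}
If $H \ge n^{5\gamma}$, apply \Cref{lem:spread} to $Y = X-x_0$ for each
$x_0 \in X$. This gives $\abs{D_H} \le n^2\sqrt H$, which contradicts
\eqref{eq:many}. If $H < n^{5\gamma}$, then the sets $J$ belonging to $D_H$ lie in
$\set{1,\ldots,H_1}$, and \eqref{eq:many} gives $\abs{D_H} \ge n^2/H_1$. Together
with \eqref{eq:line} this contradicts \Cref{lem:directions}, applied with $H_1$ in
place of $H$.
\end{proof}

The bound for multiply-shift follows by rounding the multiplier, as in the
comparisons between real and modular hashing in \cite{Westover,BCKKW}. The
hypothesis $q \ge um$ says that a word can hold a key together with a hash value.

\begin{theorem}
	\label{thm:shift}
	Fix $\gamma \in (0,1]$. Let $X \subseteq [u]$ have $n$ elements, and let $q,m$
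	be powers of two with $m \ge n^{2-\gamma}$ and $q \ge um$. Let
	$\hb(x) = \floor{(ax \bmod q)\,m/q}$, where $a$ is a uniformly random odd
	element of $[q]$. Then
	\begin{align*}
		\Ep{M(\hb,X)} = \Oh{n^{C\gamma^{3/2}}} \, .
	\end{align*}
\end{theorem}
\begin{proof}
Take a prime $p > \max\set{n^{11},q}$, regard $X$ as a subset of $\Z_p$, and define
$Z$ and $L$ as in the previous proof. For odd $a \in [q]$ let $I_a$ be the set of
integers $a'$ with $\abs{a'/p-a/q} < 1/q$. The sets $I_a$ are disjoint subsets of
$\set{1,\ldots,p-1}$, and each has at least $p/q$ elements.

Let $a' \in I_a$. On a chain of $\hb$, the numbers $ax/q$ lie in an arc of length
$1/m$ modulo $1$. Since $x/q < 1/m$ for every key, the numbers $a'x/p$ lie in an
open arc of length $3/m$. So the residues $a'x$ lie in an interval of size at most
$3Z$, and $M(\hb,X) \le 3L(a')$. Averaging over $a' \in I_a$ and over $a$ gives
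$\Ep{M(\hb,X)} \le 6\Ep{L}$, and \eqref{eq:interval} finishes the proof.
\end{proof}

\section{Composite Moduli}

We finally show that \Cref{thm:prime} does not extend to all moduli, even if
their prime factors are large.

\begin{theorem}
	\label{thm:composite}
	There is an absolute constant $c_0 > 0$ with the following property. Let $n$ be
	sufficiently large, let $m \ge n$, and suppose that
	\begin{align*}
		K = \floor{c_0\sqrt[3]{n^2/(m\log n)}} \ge 2 \, .
	\end{align*}
	Then there are an integer $N > m$ coprime to $m$, which is a product of $K$
	distinct primes greater than $n^{2/3}$, and a set $X \subseteq \Z_N$ of $n$ keys
	such that $h(x) = ((ax+b) \bmod N) \bmod m$ satisfies $M(h,X) \ge K/2$ for every
	$a \in \Z_N^*$ and every $b \in \Z_N$.
\end{theorem}
\begin{proof}
Let $D = n/(2K)$. For $c_0 \le 1/2$ we have $D \ge n^{2/3}$ and $m \le n^2$, so at
most three primes greater than $D$ divide $m$. Consider the fractions $j/\ell$,
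where $\ell \in (D,2D]$ is a prime not dividing $m$ and $0 < j < \ell$. They are
distinct, and by the prime number theorem there are $\Omega(D^2/\log n)$ of them.
So one of the intervals $[i/m,(i+1)/m)$ contains
$\Omega(D^2/(m\log n)) = \Omega(K/c_0^3)$ of them. This is at least $K$ if $c_0$
is small.

Choose $K$ fractions from that interval. Their denominators are distinct, because
$2D \le m$. Let $N$ be the product of these denominators, and let $T$ be the set
of $K$ integers obtained by multiplying the chosen fractions by $N$. Any two
elements of $T$ differ by less than $N/m$. In particular $N > m$.

Let $X_0$ be the union of the subgroups of $\Z_N$ of prime order. It contains $T$,
it is invariant under multiplication by units, and it has at most $2DK = n$
elements. Add arbitrary keys to obtain a set $X$ of size $n$. Given
$a \in \Z_N^*$ and $b$, consider the $K$ keys $x = a^{-1}mt \in X_0$ with
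$t \in T$. They satisfy $ax+b \equiv mt+b \pmod N$. The integers $mt+b$ are
congruent modulo $m$ and differ from each other by less than $N$. Reducing them
modulo $N$ subtracts one of at most two multiples of $N$, so these $K$ keys
receive at most two hash values.
\end{proof}

For this modulus a uniform $a \in \Z_N$ is a unit with probability at least
$1-K/D = 1-o(1)$, so the lower bound also holds in expectation over uniform $a$
and $b$. Moreover, for a uniform unit $a$ and any $x \neq 0$, the residue $ax$ is
within distance $\eps N$ of zero with probability at most $4\eps$, and in every
range $(\alpha,2\alpha)$ all but a vanishing fraction of the primes are units.
Together with $\gcd(m,N) = 1$, these are the only properties of the modulus used
in the proof of \eqref{eq:knudsen}. They therefore cannot give an exponent below
$1/3$ for any table size.

\end{document}
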